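\documentclass[11pt,reqno]{amsart}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{{\sf P}}
\newcommand{\BM}{{\sf B}}
\newcommand{\pil}{\underline\pi}
\newcommand{\Pibar}{\overline\Pi}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Sharp Escape Rates]{Sharp Escape Rates for Collusive Outcomes Without Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Williams (2024) study duopolists who estimate each other's reaction functions by least squares. They argue that the large deviation rate of escape from the Nash equilibrium stays bounded as the exploration variance $\sigma^2$ vanishes. We prove that the rate is asymptotic to a constant times $\sigma^4$, characterize the constant, and show that it also governs arrival at the cartel price. Cartel episodes stop being rare exactly when the gain reaches order $\sigma^4$, and we then find the limit law of their arrival time. With $n$ firms and any model weights bounded away from zero, the rate has order $n^2\sigma^4$. With gain $1/t$ and variance proportional to $t^{-\gamma}$, the exponent $1/2$ separates markets that reach cartel profits from markets that stay below Nash profits. Their claim that every vanishing exploration schedule yields profits above the Nash level is therefore false.
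\end{abstract}

\maketitle

\section{Introduction}

In August 2024 the U.S. Department of Justice sued RealPage, alleging that its software allowed competing landlords to pool nonpublic data when setting rents. A case of this kind can point to a channel of coordination. Markets with no such channel pose a harder question: how likely are independent algorithms to reach the cartel price on their own?

\citet{CW} offer a model in which this question can be asked precisely. Two myopic firms perturb their prices with independent shocks of variance $\sigma^2$. Each averages the recommendations of two fitted models. In $\cM^0$ the rival's price is constant, and in $\cM^1$ it is a linear function of the firm's own price. In simulations, prices jump repeatedly from the Nash level to nearly the cartel level. The analysis of these jumps rests on two statements:
\begin{enumerate}
\item The large deviation rate $\bar S$ of escape from the Nash beliefs stays bounded as $\sigma\to0$ (their Lemma 5.6). Their numerical work indicates that it tends to zero.
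\item With gain $1/t$ and any $\sigma_t\to0$, the average profit of $\cM^1$ exceeds the Nash profit with probability tending to one (their Proposition 5.7). They conclude that the weight on $\cM^1$ tends to one.
\end{enumerate}

We replace the first statement by an exact asymptotic. When both firms use $\cM^1$,
\[
\bar S\sim K\,(\sigma/p_\circ)^4 ,
\]
where $p_\circ$ is an explicit price unit and $K\in(0,\infty)$ is the value of a control problem in the plane. The same formula governs the much stronger event that beliefs reach any given neighborhood of the cartel beliefs and stay there for any given multiple of the firms' memory. The gain $\lambda$ and the noise may vanish together, and the boundary between rare and typical cartel episodes is $\lambda\asymp\sigma^4$. For $n$ firms, and for every weighting rule that keeps the weight on $\cM^1$ away from zero, the rate has order $n^2\sigma^4$. This quantifies a remark of Cho and Williams that escapes disappear in markets with many firms.

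The second statement needs correction. With gain $1/t$ and $\sigma_t^2\propto t^{-\gamma}$, the boundary $\lambda\asymp\sigma^4$ becomes $\gamma=1/2$. Consider a duopoly using $\cM^1$ that starts from a long competitive history. If $1/2<\gamma<2$, it moves to the cartel price with high probability, and its average profit approaches the cartel profit. If $\gamma<1/2$, with high probability its average profit falls below the Nash profit and stays there. For $0<\gamma<1/2$ we also show that under the weighting rule of Cho and Williams, from any initial state, the probability that all weights tend to one is zero.

Our paper builds on the theory of escape dynamics in \citet{Sargent}, \citet{CWS} and \citet{Williams}. Escapes toward cartel outcomes in other duopoly models appear in \citet{JS} and \citet{ES}. \citet{KBS} use a linear diffusion approximation to study escapes, and question whether large deviation theory describes realistic gains. The idea that estimated slopes become self-reinforcing above a level of order $\sigma^2$ is due to \citet[Appendix B]{CW}. We magnify the dynamics at that level, obtain a nonlinear equation whose solutions can explode, and follow the discrete algorithm from the explosion to the cartel.

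A related literature, including \citet{Cooper}, studies sellers who omit rivals' prices from a demand regression. \citet{BFW} analyze a deterministic equation for price means and covariances, coordinates that we also use. They obtain monopoly prices after a symmetric initial exploration phase with vanishing variance, centered below the Nash price or above the monopoly price. \citet{WZ} contrast persistent and decaying exploration, and \citet{LW} study correlated experiments. Our question is different: how likely is independent noise to dislodge a market that sits at the Nash equilibrium?

Section \ref{sec:model} presents the market and Section \ref{sec:alg} the algorithm. Section \ref{sec:mot} motivates the limit equation. Section \ref{sec:const} states the results for a constant gain, and Section \ref{sec:dec} those for a decreasing gain. Section \ref{sec:concl} concludes and lists what remains open. Proofs are in the appendices.

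\section{Baseline Model and Specifications}\label{sec:model}

\subsection{Basic Setup}
There are $n\ge2$ firms, and the model of Cho and Williams is the case $n=2$. Let $P$ be the matrix with zero diagonal and all other entries $1/(n-1)$, so that $(Pp)_i$ is the average price of the rivals of firm $i$. Costs are zero and demand is
\[
q_i=A-Bp_i+C(Pp)_i,\qquad A>0,\quad B>C>0 .
\]
The Nash and cartel prices are $p^N=A/(2B-C)$ and $p^C=A/(2(B-C))$, with profits $\Pi^N<\Pi^C$.

Put $c=C/B$ and $p_\circ=cp^N/2$. We record a price $p$ as $y=(p-p^N)/p_\circ$. The Nash price is then $0$ and the cartel price is $y^C=1/(1-c)$. A firm that charges $y$ against a rival average $y'$ earns
\begin{equation}\label{eq:profit}
\Pi^N+Bp_\circ^2\,(2y'+cyy'-y^2).
\end{equation}

\subsection{Model Specification}
Under $\cM^1$, firm $i$ believes that $(Pp)_i=\alpha_{0i}+\alpha_{1i}p_i$. Its best response is $(A+C\alpha_{0i})/(2(B-C\alpha_{1i}))$. Under $\cM^0$ the slope is restricted to be zero. The belief $\alpha_i=(p^N,0)$ supports the Nash price, and $\alpha_i=(0,1)$ supports the cartel price.

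\section{Dynamics of the Algorithm}\label{sec:alg}

\subsection{Layout}
At the end of period $t$ the two specifications recommend price vectors $b^0_t$ and $b^1_t=b^0_t+g_t$. The firms' weights on $\cM^1$ form a vector $\pi_t\in[0,1]^n$ determined by the history. The target price is $b_t=b^0_t+\pi_t\circ g_t$, where $\circ$ is the coordinatewise product. In the next period, the realized prices and the prices under each specification are
\[
y_{t+1}=b_t+\epsilon_{t+1},\qquad y^j_{t+1}=b^j_t+\epsilon_{t+1}\quad(j=0,1).
\]
Here $\epsilon_t=s_te_t$ and $s_t=\sigma_t/p_\circ>0$. The $e_{i,t}$ are i.i.d.\ across firms and periods, with mean zero, variance one and sub-Gaussian tails. Gaussian shocks and bounded shocks both qualify.

Firm $i$ fits $\cM^1$ by regressing $(Py)_i$ on a constant and $y^1_i$, giving weight $\lambda_t$ to the newest observation.\footnote{We use the exact least squares estimator, as Cho and Williams do in their Appendix B. The recursion in their Section 3 lags the second moment matrix by one period.} Let $x$ and $m$ be the weighted means of $y$ and $y^1$. Let $V_i$ be the weighted variance of $y_i^1$, and $W_i$ its weighted covariance with $(Py)_i$. The estimated slope is $a_i=\alpha_{1i}=W_i/V_i$, and the best response formula gives
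\begin{equation}\label{eq:g}
b^0=\tfrac c2Px,\qquad g_i=\phi(a_i)\Big(1-\tfrac c2m_i+\tfrac{c^2}2(Px)_i\Big),\qquad \phi(a)=\frac a{1-ca}.
\end{equation}
If $a_i\ge1/c$, we allow $g_i$ to be any finite number determined by the history. Write $d=b-x$ and $r=b^1-m$. With $+$ marking the next period, and $\lambda,\epsilon$ that period's gain and shock,
\begin{equation}\label{eq:rec}
\begin{aligned}
x^+&=x+\lambda(d+\epsilon), & V^+&=(1-\lambda)\big[V+\lambda(r+\epsilon)\circ(r+\epsilon)\big],\\
m^+&=m+\lambda(r+\epsilon), & W^+&=(1-\lambda)\big[W+\lambda(r+\epsilon)\circ P(d+\epsilon)\big].
\end{aligned}
\end{equation}

The score $\Pibar^j_{i,t}$ is the average, formed with the same gains, of the profit that $y^j_i$ would have earned against the rivals' realized prices. Cho and Williams update the weights by
\begin{equation}\label{eq:rule}
\pi_{i,t}=\pi_{i,t-1}+\lambda_t\big(\mathbb I(\Pibar^1_{i,t}>\Pibar^0_{i,t})-\pi_{i,t-1}\big).
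\end{equation}
In their proofs they also assume that the weights stay away from zero and one, and they separately study the fixed specification $\pi\equiv1$. Each of our theorems says which weights it allows.

\subsection{Escapes and Cartel Episodes}
The \emph{Nash state} is $x=m=W=0$, $V_i=s^2$ and $\Pibar^0_i=\Pibar^1_i=\Pi^N$. Suppose that $\lambda$ and $\sigma$ are constant and that the market starts in this state at $t=0$. Fix $\mu,\delta\in(0,1/2)$ and $H>0$, and define
\begin{align*}
t_E&=\min\{t:\ \|\alpha_{i,t}-(p^N,0)\|\ge\mu\text{ for some }i\},\\
t_C&=\min\{t:\ \|\alpha_{i,k}-(0,1)\|\le\delta\text{ for all $i$ and all }t\le k\le t+H/\lambda\}.
\end{align*}
Thus $t_E$ is the first escape and $t_C\ge t_E$ is the start of the first \emph{cartel episode}. If $\pi\equiv1$ and $\delta$ is small, all target prices are within $O(\delta)$ of the cartel price during an episode.

\section{Motivation and the Limit Equation}\label{sec:mot}

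The following heuristic explains the scaling. Take $n=2$ and $\pi\equiv1$, and let $\kappa=1-c/2$. Near the Nash state the firms are almost symmetric, $V_i\approx s^2$, and $d\approx a-\kappa x$. By \eqref{eq:rec},
\[
a^+-a\approx\lambda\,(d^2/s^2-a)+\lambda e_1e_2 .
\]
The feedback $d^2/s^2$ and the restoring force $-a$ balance when $a$ has order $s^2$. In the variables $u=a/s^2$, $Y=x/s^2$ and $\tau=\lambda t$, the noise has variance
\[
\eta=\lambda/s^4=\lambda\,(p_\circ/\sigma)^4
\]
per unit of time. This suggests the equation
\begin{equation}\label{eq:lim}
u(\tau)=\int_0^\tau(z^2-u)+h(\tau),\qquad Y(\tau)=\int_0^\tau z,\qquad z=u-\kappa Y,
\end{equation}
where the continuous path $h$, with $h(0)=0$, represents accumulated shock correlation. Slopes of order one correspond to $u=\infty$.

Let $\zeta(h)$ be the explosion time of \eqref{eq:lim}. Let $\zeta_0(h)$ be that of the simpler equation $u(\tau)=\int_0^\tau u^2+h(\tau)$. The \emph{cost} of $h$ is $\frac12\int\dot h^2$, and is infinite unless $h$ is absolutely continuous. Define
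\[
K_T=\inf\Big\{\tfrac12\int_0^T\dot h^2:\ \zeta(h)\le T\Big\},\qquad K=\lim_{T\to\infty}K_T .
\]
These constants depend on demand only through $c$. Let $\BM$ be a standard Brownian motion.

\begin{lemma}\label{lem:K}
Each $K_T$ is finite, and is unchanged if the constraint is replaced by $\zeta(h)<T$. Moreover
\[
\tfrac13(2-c/2)^3\le K\le\tfrac23(2-c/2)^4 .
\]
For every $\eta>0$, the times $\zeta(\sqrt\eta\,\BM)$ and $\zeta_0(\BM)$ are almost surely finite.
\end{lemma}

\section{Analysis with a Constant Gain}\label{sec:const}

\subsection{The Fixed Specification}
Our main result determines the arrival time of the cartel on both sides of the threshold and at the threshold itself.

\begin{theorem}\label{thm:main}
Let $n=2$ and $\pi\equiv1$. Let $\sigma\to0$ and $\lambda\sigma^{-1}\log(1/\sigma)\to0$. The following statements hold both for $t_*=t_E$ and for $t_*=t_C$, whatever the values of $\mu$, $\delta$ and $H$.
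\begin{enumerate}
\item[(a)] If $\eta\to0$, then for every $T>0$,
\[
\eta\log\Prob(\lambda t_*\le T)\to-K_T .
\]
Moreover, for each $J<K$ and all sufficiently small $\sigma$ and $\eta$,
\begin{equation}\label{eq:unif}
\Prob(\lambda t_*\le T)\le(1+T)e^{-J/\eta}\qquad\text{for all }T>0 .
\end{equation}
\item[(b)] If $\eta\to\eta_0\in(0,\infty)$, then $\lambda t_*$ converges in distribution to $\zeta(\sqrt{\eta_0}\,\BM)$.
\item[(c)] If $\eta\to\infty$, then $\eta^{1/3}\lambda t_*$ converges in distribution to $\zeta_0(\BM)$.
\end{enumerate}
\end{theorem}

The condition on $\lambda\sigma^{-1}\log(1/\sigma)$ is automatic in (a) and (b). In particular, (a) allows us to send $\lambda$ to zero first, as in the usual escape rate
\[
\bar S(\sigma)=-\lim_{T\to\infty}\limsup_{\lambda\to0}\lambda\log\Prob(\lambda t_E\le T).
\]

\begin{corollary}\label{cor:rate}
For $n=2$ and $\pi\equiv1$,
\[
\lim_{\sigma\to0}\frac{\bar S(\sigma)}{\sigma^4}=16K\Big(\frac{B(2B-C)}{AC}\Big)^4 .
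\]
The same holds with $t_C$ in place of $t_E$, or with $\liminf$ in place of $\limsup$.
\end{corollary}

To leading order, a long cartel episode thus costs no more than a small departure from the Nash beliefs. The simulation in Figure 1 of \citet{CW} has $A=B=1$, $C=0.7$, $\lambda=0.01$ and $\sigma^2=0.0025$, which gives $\eta\approx8.4$. This suggests that its episodes are better described by (b) or (c) than as rare events.

\subsection{Model Averaging and Many Firms}
The fourth power does not depend on how the firms weight the specifications.

\begin{theorem}\label{thm:n}
Fix $T>0$ and $\pil\in(0,1]$. There is a constant $\bar K=\bar K(c,\pil,T)<\infty$ with the following property. Fix $n\ge2$, and allow any weights taking values in $[\pil,1]$ up to period $T/\lambda$. Let $t_S$ be the first period in which every slope is at least $\pil-\delta$. As $\sigma\to0$ and $\eta\to0$,
\[
\liminf\eta\log\Prob(\lambda t_S\le T)\ge-\bar Kn^2,\qquad
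\limsup\eta\log\Prob(\lambda t_E\le T)\le-\frac{n^2}{40000}.
\]
If $\pi\equiv1$, the first bound also holds for $t_C$.
\end{theorem}

When $\mu\le\pil-\delta$ we have $t_E\le t_S$, so both events have rate of order $n^2\sigma^4$. The factor $n^2$ reflects the number of pairs of firms whose shocks must appear correlated. The theorem covers the rule \eqref{eq:rule} with positive initial weights, since that rule gives $\pi_{i,t}\ge(1-\lambda)^t\pi_{i,0}$.

\section{Analysis with a Decreasing Gain}\label{sec:dec}

Now let $\lambda_t=1/t$. Call an exploration schedule \emph{slow} if $\sigma_t$ is nonincreasing and, for some $0\le\gamma<1/2$ and $M<\infty$,
\[
\sigma_k^2\le M(t/k)^\gamma\sigma_t^2\qquad\text{for all }k\le t .
\]
This includes $\sigma_t^2\propto t^{-\gamma}$ with $0\le\gamma<1/2$. It also includes every nonincreasing slowly varying schedule, and hence every nonincreasing schedule that satisfies Assumption 5.1 of \citet{CW}.

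\subsection{Average Profits}

\begin{theorem}\label{thm:profit}
Start the market in the Nash state in period $t_0$, and let $t_0\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that the schedule is slow, with any $n$ and any weights. With probability tending to one, beliefs converge to $(p^N,0)$ without ever leaving its $\mu$-neighborhood, and
\[
\Pibar^1_{i,t}<\Pi^N\qquad\text{for all $i$ and all }t\ge2t_0 .
\]
\item[(b)] Suppose that $\sigma_t^2\propto t^{-\gamma}$ with $1/2<\gamma<2$, and that $n=2$ and $\pi\equiv1$. For every $H>1$,
\[
\Pibar^1_{i,\lfloor Ht_0\rfloor}\to\frac1H\,\Pi^N+\Big(1-\frac1H\Big)\Pi^C\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Part (a), with one large $t_0$, contradicts Proposition 5.7 of \citet{CW}. No escape occurs, and the cost of exploration outweighs all other fluctuations in profit. In part (b), the firms earn the full cartel profit on all but a vanishing fraction of the periods between $t_0$ and $Ht_0$.

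\subsection{Dynamics of the Weights}

\begin{theorem}\label{thm:weights}
Let the weights follow \eqref{eq:rule}. Allow any $n$, any starting period $t_0\ge1$, and any initial state with $V_i>0$. Let $E$ be the event that $\pi_{i,t}\to1$ for every $i$.
\begin{enumerate}
\item[(a)] If the schedule is slow and $\sigma_t\to0$, then $\Prob(E)=0$.
\item[(b)] If $\sigma_t$ is bounded and $\sum_t\sigma_t^2/t<\infty$, then $\sum_t|b_t|^2<\infty$ almost surely on $E$. In particular, target prices converge to the Nash price on $E$.
\end{enumerate}
\end{theorem}

Thus for every $\gamma>0$, convergence of all weights to one is incompatible with recurrent cartel episodes. The reason is that both specifications are scored against the same realized rival prices. When those prices are high, $\cM^0$ recommends undercutting them, and it receives the higher score. The proof uses the concavity of total profit, in the spirit of the no-regret arguments of \citet{EMN}.

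\section{Conclusion}\label{sec:concl}

The ratio of the gain to the fourth power of the exploration noise decides whether independent least squares learners move from the Nash price to the cartel price. Smaller experiments and shorter memories make the move more likely, while the escape rate grows with the square of the number of firms.

Our escape results concern the first episode. We have not analyzed the return to competition after a full or partial escape. We therefore do not obtain the long-run frequency of episodes, an upper bound on the waiting time to match \eqref{eq:unif}, or the behavior of profits as $t\to\infty$ in Theorem \ref{thm:profit}(b). The exact constant in Theorem \ref{thm:n} and the case $\gamma=1/2$ of Theorem \ref{thm:profit} also remain open.

\appendix

\section{Properties of the Limit Equation}\label{app:lim}

In the appendices, $M$ denotes a finite constant that may change from line to line.

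\subsection{Preliminaries}
Put $\beta=1+\kappa$, so that $1/2<\kappa<1$ and $\beta<2$. With $w=\dot h$, equation \eqref{eq:lim} reads
\begin{equation}\label{eq:z}
\dot z=z^2-\beta z-\kappa Y+w,\qquad\dot Y=z .
\end{equation}
We use four elementary facts.

(E1) \emph{For continuous $h$ and any initial state, if $\zeta<\infty$ then $u\to+\infty$ and $Y/u\to0$ as $\tau\uparrow\zeta$.} Let $u^\circ$ solve the equation for $u$ with $z^2$ deleted. Then $e^\tau(u-u^\circ)$ is nonnegative and nondecreasing. If it were bounded, $u$ would be bounded, as would $Y$ because $\dot Y=u-\kappa Y$, and the solution would extend. Hence $u\to+\infty$, and $\sup_{[0,\tau]}|u|\le Mu(\tau)$ for $\tau$ near $\zeta$. Dominated convergence gives $\int_0^\tau|u|=o(u(\tau))$, so $Y/u\to0$. In the simpler equation $u-h$ is nondecreasing, so $u\to+\infty$ at $\zeta_0$ as well.

(E2) \emph{If $z\ge8$ and $Y\le z^2/4$, the solution with $w=0$ explodes within time $2/z$.} In this region $\dot z\ge z^2/2$ and $z^2/4-Y$ is increasing.

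(E3) \emph{Suppose that a solution has $z\ge3$ on an interval of length at least one. Add a constant drift $\theta>0$ to the forcing during the first unit of time, and let $\xi$ and $\Upsilon$ be the resulting changes in $z$ and $Y$. On the interval, until the new solution explodes,}
\[
0\le\Upsilon\le\xi,\qquad\dot\xi\ge z\xi+\xi^2,
\]
\emph{and $\xi\ge\theta$ after the first unit of time.} Indeed $\dot\Upsilon=\xi$, and $\dot\xi$ equals $(2z+\xi-\beta)\xi-\kappa\Upsilon$ plus the added drift. While $0\le\Upsilon\le\xi$, this is at least $z\xi+\xi^2$ plus the added drift, so $\xi-\Upsilon$ increases.

(E4) \emph{A state of small norm $\rho$ can be reached from the origin in unit time at cost $O(\rho^2)$.} Take $Y$ to be a cubic polynomial and define $w$ by \eqref{eq:z}.

\subsection{Proof of Lemma \ref{lem:K}}
\emph{Finiteness and the strict constraint.} Following $Y=R\tau^2$ until time $T/2$, with $R$ large, and then using (E2) shows that $K_T<\infty$.

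Now take a control $w$ of finite cost with $\zeta\le T$. Let $\tau_R<\zeta$ be the first time at which $z=R$, and put $\theta=1+3/(R\zeta)$. Follow the path $Y(\theta\tau)$ until time $\tau_R/\theta$, and use no control afterward. Since $Y(\tau_R)\le RT$, (E2) gives explosion by time $(\zeta+2/R)/\theta<\zeta$ when $R$ is large. The new control is
\[
\theta^2w+(\theta-\theta^2)\beta z+(1-\theta^2)\kappa Y,
\]
evaluated at $\theta\tau$. By (E1), $z$ is bounded below. Dominated convergence then shows that the norms of $z/R$ and $Y/R$ in $L^2[0,\tau_R]$ tend to zero. So the new cost is at most the old cost plus $o(1)$.

\emph{The bounds.} Let $\rho^2=z^2+\kappa Y^2$. While $\rho<\beta$,
\[
\rho\dot\rho=z^3-\beta z^2+zw\le-(\beta-\rho)z^2+zw\le\frac{w^2}{4(\beta-\rho)} .
\]
Hence the derivative of $\beta\rho^2-2\rho^3/3$ is at most $w^2/2$, and reaching $\rho=\beta$ costs at least $\beta^3/3$.

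For the upper bound, use (E4) to reach a point $z=Y>0$ near the origin. The control $w=z(2\beta-z)$ keeps $z=Y$, and reaches $z=2\beta$ at cost at most $\frac12\int_0^{2\beta}z(2\beta-z)^2dz=2\beta^4/3$. Then set $w=0$. The derivative of $z-Y$ is $z(z-2\beta)+\kappa(z-Y)$, so $z\ge Y\ge2\beta$ persists. Therefore $\dot z\ge z(z-2\beta+1)$, and the solution explodes.

\emph{Almost sure explosion.} Take $h=\sqrt\eta\,\BM$ and fix a large $R$. We argue in three steps.

First, from every state with $Y\le R$, explosion within unit time has probability at least some $p>0$. Consider the event that $|h(\tau)-M_0\tau|\le1$ on $[0,1]$, and let $\tilde z=z-h+M_0\tau$. As long as $\tilde z$ has been increasing, $Y\le R+|\tilde z|+1$. For large $M_0$, the derivative of $\tilde z$ is then at least $(\tilde z^2+M_0)/2$. This forces explosion by time $2\pi/\sqrt{M_0}<1$. The same argument applies to the simpler equation from every state, so $\zeta_0(\BM)<\infty$ almost surely.

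Second, from every state with $Y>R$ and $z\le3$, the process reaches $Y=R$ with probability at least $1/2$. The generator applied to $f=e^z-1/Y+1/R$ is
\[
e^z(z^2-\beta z-\kappa Y+\eta/2)+z/Y^2 .
\]
This is negative on $\{Y\ge R,\ z\le4\}$. For $z\ge-\sqrt Y/2$, the bracket is at most $-Y/5$. For smaller $z$, the last term is at most $-1/(16|z|^3)$ and dominates. So $f$, stopped on leaving this set, is a nonnegative supermartingale. The probability of leaving through $z=4$ is at most $(e^3+1/R)/e^4<1/2$. If the process never left, the martingale part of $f$, being bounded below, would converge, so that $\int^\infty e^{2z}<\infty$. The inequality $\dot Y\le(e^{2z}-1)/2$ would then give $Y\to-\infty$, a contradiction.

Third, these two steps show that explosion has probability at least $p/2$ from every state with $z\le3$. By L\'evy's zero-one law, almost every path that does not explode has $z\ge3$ on $[k,\infty)$ for some integer $k$. Write $\BM=\BM'+G\psi$, where $G=\BM(k+1)-\BM(k)$ and $\psi(\tau)=\min\{(\tau-k)_+,1\}$. Then $G$ is Gaussian and independent of $\BM'$. By (E3), if one value of $G$ produces such a path, every larger value produces an explosion. Given $\BM'$, at most one value of $G$ therefore qualifies, and the event has probability zero. \qed

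\subsection{Paths of Cost Less Than $K$}

\begin{lemma}\label{lem:reach}
Let $J<K$. Let $\mathcal R$ be the closure of the set of states reachable from the origin, in any finite time, at cost at most $J$. Then $\mathcal R$ is compact, and the flow with $w=0$ converges to the origin uniformly on $\mathcal R$.
\end{lemma}

\begin{proof}
From $\dot u\ge-u+w$ we get $u\ge-\sqrt J$, and hence $Y\ge-2\sqrt J$. Suppose that a path of cost at most $J$ reaches $Y=2R$, with $R$ large. Consider an interval on which $Y$ goes from $R$ to $2R$ and stays between these values. By (E2), $z<3\sqrt R$ there.

Suppose first that $z\ge3$ until $Y$ reaches $3R/2$. Apply (E3) with a fixed $\theta$ small enough that the total cost stays below $K$. After the first unit of time, $Y$ still has at least $R/4$ to rise. So either the new path explodes, or it reaches $\xi\ge\theta e^{R/4}$ with $\Upsilon\le\xi$, where (E2) applies. Both cases contradict the definition of $K$.

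Otherwise $z<3$ at some time when $Y\le3R/2$. From then on, as long as $z\le4$,
\[
\frac{d}{d\tau}\frac{z_+^2}2\le z_+(16-R/2+w)\le-(R/4-16)z_++4w^2/R .
\]
Thus $z_+^2/2+(R/4-16)\int z_+\le9/2+8J/R$. It follows that $z$ cannot reach $4$ and that $Y$ rises by only $O(1/R)$, again a contradiction.

So $Y$ is bounded. Then $z$ is bounded above by (E2), and below because $z=u-\kappa Y$. The compact set $\mathcal R$ is forward invariant when $w=0$, and along that flow
\[
\frac d{d\tau}\Big[e^{-2Y}\big(z^2-\kappa Y-\kappa/2\big)\Big]=-2\beta z^2e^{-2Y}.
\]
LaSalle's principle gives convergence to the origin. The linearization there has eigenvalues $-1$ and $-\kappa$, so the convergence is uniform on $\mathcal R$.
\end{proof}

\section{From the Nash State to the Cartel}\label{app:disc}

We work along a sequence of parameters in one of the three cases of Theorem \ref{thm:main}, with $n$ fixed. In this appendix $|\cdot|$ is the maximum norm.

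\subsection{Local Approximation}
For a scale $\ell>0$, set
\[
\omega=s^2/\ell,\qquad\Delta=\lambda\ell/s^2,\qquad\nu=\lambda s^2/\ell^3,\qquad u=W/(s^2\ell),\qquad v=V/s^2 .
\]
A hat denotes division by $\ell$. Then $a_i=\ell u_i/v_i$, and \eqref{eq:rec} becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
u^+&=(1-\omega\Delta)\Big[u+\Delta\,\hat r\circ P\hat d+\sqrt{\nu\Delta}\;e\circ Pe+\frac\lambda s\big(\hat r\circ Pe+e\circ P\hat d\big)\Big],\\
\hat x^+&=\hat x+\omega\Delta\,\hat d+(\lambda s/\ell)e,\qquad\hat m^+=\hat m+\omega\Delta\,\hat r+(\lambda s/\ell)e .
\end{aligned}
\end{equation}
One period counts as $\Delta$ units of time, and we interpolate linearly. While $\hat r$ and $\hat d$ are bounded, the terms linear in $e$ have variance $O(\nu\ell^2/s^2+\nu s^2)$ per unit of time.

The \emph{base scale} is $\ell_0=s^2$ in cases (a) and (b), which gives $\omega=1$, $\Delta=\lambda$ and $\nu=\eta$. In case (c) it is $\ell_0=(\lambda s^2)^{1/3}$, which gives $\omega=\eta^{-1/3}$, $\Delta=\eta^{1/3}\lambda=(\lambda/s)^{4/3}$ and $\nu=1$. Write $\Delta_0$ and $\nu_0$ for these values, and $\omega_*\in\{0,1\}$ for the limit of $\omega$. In all cases $\nu_0$ is bounded, $\ell_0/s\to0$, and $\Delta_0\log(1/s)\to0$. We call events \emph{negligible} if $\nu_0\log\Prob\to-\infty$.

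At the base scale the driving noise is
\[
Z_{ij}(\tau)=\sqrt{\nu_0\Delta_0}\sum_{t\le\tau/\Delta_0}e_{i,t}e_{j,t}.
\]
For a family of paths $h_{ij}=h_{ji}$, put $h_i=\frac1{n-1}\sum_{j\ne i}h_{ij}$. The limit system is
\begin{equation}\label{eq:sys}
\begin{gathered}
du=(\hat r\circ P\hat d-\omega_*u)\,d\tau+dh,\qquad\dot{\hat x}=\omega_*\hat d,\qquad\dot{\hat m}=\omega_*\hat r,\\
\hat d=\tfrac c2P\hat x+\pi\circ u-\hat x,\qquad\hat r=\tfrac c2P\hat x+u-\hat m .
\end{gathered}
\end{equation}
For $n=2$ and $\pi\equiv1$, its solution from the origin is symmetric. It solves \eqref{eq:lim} if $\omega_*=1$, and the simpler equation if $\omega_*=0$.

\begin{lemma}\label{lem:track}
Use the base scale and start in the Nash state. Fix $T,\varrho,\theta>0$, and stop when $|(u,\hat x,\hat m)|$ first exceeds $\varrho$. For each time window of length $T$, the following holds up to the stop, outside an event that is negligible uniformly in the window: $|v-1|\le\theta$, and the integrated form of \eqref{eq:sys}, with $h=Z$ and the realized weights, holds between any two times in the window with error at most $\theta$.
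\end{lemma}

\begin{proof}
Fix a small $\theta'>0$. Let $v^\circ$ follow the recursion for $v$ with $r=0$. Its coordinates have mean $1+O(\lambda)$, and Bernstein's inequality gives $\Prob(|v^\circ_t-1|>\theta')\le Me^{-1/(M\lambda)}$. The union of these events over a window is negligible. As long as $v\ge1/2$ before the stop, $|r|\le M\ell_0$. The triangle inequality for weighted sums of squares then gives $|\sqrt{v_i}-\sqrt{v_i^\circ}|\le M\ell_0/s\to0$.

We must also keep $v$ away from zero before the window starts. For this purpose we include in the stopping rule the first period in which some $v_i<1/2$. The estimate just obtained remains valid in that period. So, outside the negligible event, this additional stop does not occur within the window, and $|v-1|\le2\theta'$ there. By \eqref{eq:g}, the drifts in \eqref{eq:scaled} and \eqref{eq:sys} then differ by $O(\theta')+o(1)$.

The terms linear in $e$ are conditionally sub-Gaussian martingale differences, with total variance proxy $o(\nu_0)$ over the window. By the exponential maximal inequality, their partial sums exceed $\theta'$ only on a negligible event. By Bernstein's inequality, the same is true of $\lambda$ times the oscillation of $Z$, and of the largest one-period increment of $Z$. These account for the factor $1-\omega\Delta=1-\lambda$ and for the interpolation. Finally take $\theta'$ small relative to $\theta$.
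\end{proof}

We only use the lemma on families of windows that cover an interval $[0,T]$, so the additional stop never occurs on the resulting good event. Gronwall's inequality then gives the following \emph{tracking property}. Suppose that $Z$ is within $\theta$ of $h$, and that the solution of \eqref{eq:sys} driven by $h$ and the realized weights stays in the ball of radius $\varrho-1$. For small $\theta$, the process then stays within $M\theta$ of that solution. The constant $M$ does not depend on the weights. While the process is in the ball, beliefs are within $O(\ell_0)$ of the Nash beliefs, so no escape occurs.

The vectors $(e_{i,t}e_{j,t})_{i<j}$ are i.i.d.\ and centered. They have identity covariance and a finite moment generating function near zero. In cases (b) and (c), Donsker's theorem therefore applies to $Z$. In case (a) we have $\eta\to0$ and $\Delta_0/\eta=s^4\to0$. Under these conditions the moderate deviation theorem of \citet{Mog} states that $Z$ satisfies the large deviation principle in the uniform norm on $[0,T]$, with speed $1/\eta$ and good rate function $\frac12\sum_{i<j}\int_0^T\dot h_{ij}^2$.

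\subsection{Completion of an Escape}
Let the weights lie in $[\pil,1]$, and put $\Lambda=2/\pil$. Call a state \emph{$\rho$-primed at level $\ell$} if
\[
\min_ia_i=\ell>0,\qquad\max_ia_i\le\Lambda\ell,\qquad|x|,|m|\le\rho\ell,\qquad|v-1|\le\rho .
\]

\begin{lemma}\label{lem:launch}
Suppose that $\lambda/s^2\to0$, or that $n=2$ and $\pi\equiv1$. Given $\varepsilon,\delta,H>0$, there are $\rho,R>0$ such that the following holds for each fixed $R'>R$, far enough along the sequence. Suppose that at a stopping time the state is $(\rho/2)$-primed at a level in $[R\ell_0,R'\ell_0]$. Then, with conditional probability at least $1-\varepsilon$, within $\varepsilon/\Delta_0$ periods there is a period in which all slopes lie in $[\pil-\delta,1+\delta]$. If $\pi\equiv1$, the same bound holds for the start of a cartel episode.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. We choose $\rho$ small, and then $R$ large and $\mu_0$ small. Put $\ell_*=\mu_0\min\{1,s^2/\lambda\}$. Then $\ell_0=o(\ell_*)$ and $s=o(\ell_*)$.

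\emph{Step 1: repeated doubling.} Consider a $\rho$-primed state at a level $\ell\in[R\ell_0,\ell_*]$, and use \eqref{eq:scaled} at scale $\ell$. Here $\omega\le1/R$ and $\ell,\Delta\le\mu_0$. We compare $u$ with the solution of
\[
\dot U=U\circ P(\pi\circ U),\qquad U(0)=a/\ell .
\]
Its extreme coordinates satisfy
\[
\dot U_{\min}\ge\pil U_{\min}^2,\qquad\frac d{d\tau}\log\frac{U_{\max}}{U_{\min}}\le\frac{U_{\min}-\pil U_{\max}}{n-1}.
\]
So the ratio stays at most $\Lambda$, and its logarithm falls at rate at least $1/(2(n-1))$ whenever the ratio exceeds $3\Lambda/4$. It follows that $U_{\min}$ reaches $3$ at a time between $2/(3\Lambda)$ and $1/\pil$. At that time the ratio is at most a constant $\Lambda'<\Lambda$. End the stage in the first period after this time.

As long as $|u|\le4\Lambda$, $|\hat x|,|\hat m|\le2\rho$ and $|v-1|\le\rho$, the drift of $u$ is $u\circ P(\pi\circ u)+O(\rho+\mu_0+1/R)$. The drifts of $\hat x$ and $\hat m$ are $O(\omega)$. By Doob's inequality, the martingale terms stay below $\rho/10$ except with probability $M\rho^{-2}(\lambda s^2/\ell^3+\lambda/\ell)$. The expected total variation of $v$ during the stage is at most $M(s^2/\ell+\ell)$. Provided the martingale bound holds and $|v-1|\le\rho$ persists, Gronwall's inequality shows that the stage ends in a $\rho$-primed state at a level in $[2\ell,4\ell]$.

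Repeat until the level exceeds $\ell_*$. The levels grow geometrically. Summing the bounds, and applying Markov's inequality to the variation of $v$, gives a failure probability of at most
\[
M\rho^{-2}(R^{-1}+\mu_0)+o(1).
\]
The stages take at most $M/(R\Delta_0)$ periods in total. There are $O(\log(1/s))$ stages, and in each the drift moves $x$ and $m$ by $O(s^2)$. The total noise in $x$ and $m$ has variance $O(\lambda s^2)$. Hence at the end $x$ and $m$ are $o(\ell_*)$ in probability.

By passing to subsequences, we may assume that $\lambda/s^2$ either tends to zero or is bounded away from zero.

\emph{Step 2a: the case $\lambda/s^2\to0$.} Measure time in units of $s^2/\lambda$ periods. Over a bounded interval of this time, and while the slopes stay in a compact subset of $(0,1/c)$, $x$ and $m$ remain $o(1)$. The shocks contribute $O(s)$ in expected total variation to $(W/s^2,v)$, and discounting contributes $O(s^2)$. By Gronwall's inequality, $(a,v)$ is within $o(1)$ in probability of the solution of
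\[
\dot a_i=\frac{\phi(a_i)}{v_i}\Big[\big(P(\pi\circ\phi(a))\big)_i-a_i\phi(a_i)\Big],\qquad\dot v_i=\phi(a_i)^2 .
\]
For a largest slope, the bracket is at most $(1-a_i)\phi(a_i)$. So all slopes stay at most one, and $v_i\le2+\phi(1)^2\tau$. For a smallest slope, the bracket is at least $(\pil-a_i)\phi(a_i)$. The smallest slope starts at or above $\mu_0$, and $\int^\infty d\tau/(2+\phi(1)^2\tau)=\infty$. It therefore reaches $\pil-\delta/2$ in bounded time. This takes $O(s^2/\lambda)=o(1/\Delta_0)$ periods.

\emph{Step 2b: the case where $\lambda/s^2$ is bounded away from zero.} Now $n=2$ and $\pi\equiv1$, so $m=x$ and $W_1=W_2=:W$. Put $\xi=d+\epsilon$ and $\chi=|V_2/V_1-1|=|a_1/a_2-1|$. Run the process until $V_1\ge s^2/\delta$. We show by induction that, with probability tending to one,
\begin{equation}\label{eq:ind}
\chi\le\tfrac12,\qquad 0<a_i\le1+\delta,\qquad|x|,|\epsilon|\le\rho a_i
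\end{equation}
throughout this phase.

Under \eqref{eq:ind} we have $\xi_i=\phi(a_i)(1+O(\rho))$ and $W^+/W\ge(1-\lambda)(1+\lambda a_2/(2V_1))$. Since $V_i\le2s^2/\delta$ and $\lambda\ell_*/s^2$ is bounded away from zero, $W$ grows by at least a fixed factor $1+\theta$ per period. After $k$ periods of the phase, $a_i\ge\frac14\delta\ell_*(1+\theta)^k$. So the phase lasts $O(\log(1/s))=o(1/\Delta_0)$ periods. Since $s=o(\ell_*)$, Chebyshev's inequality summed over $k$ gives the bound on $\epsilon$ in \eqref{eq:ind}. Geometric growth also shows that the accumulated change in $x$ is $O(\lambda a_i)$, which gives the bound on $x$.

Let $G=\lambda\xi_1^2/(V_1+\lambda\xi_1^2)$. Then
\[
V_2^+/V_1^+=(1-G)V_2/V_1+G\,\xi_2^2/\xi_1^2,\qquad|\xi_2/\xi_1-1|\le M(\chi+\rho),
\]
so $\chi^+\le\chi+MG(\chi+\rho)$. Because $G\le\min\{1,\log(1+\lambda\xi_1^2/V_1)\}$, the sum of the $G$ over the phase is at most $2+\log(2/\delta)$. Thus $\chi\le M_\delta\rho$, where $M_\delta$ does not depend on $\rho$ or $\mu_0$.

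By \eqref{eq:rec}, each $a_i$ is a weighted average of its value at the start of the phase and of the ratios $\xi_j/\xi_i=1+O(M_\delta\rho)$. For small $\rho$ this closes the induction. At the end of the phase the starting value has weight at most $3\delta$, so $|a_i-1|\le4\delta$. Replace $\delta$ by $\delta/4$.

\emph{Step 3: the episode.} Let $\pi\equiv1$. By the previous steps, for any $\delta'>0$ we may start from $|a-1|\le\delta'$, $|x|\le\delta'$ and $V_i\ge s^2/2$. Count periods $k\le H/\lambda$ from there. Constants in this step may depend on $H$, but not on $\delta'$.

Define $x_0^*=0$ and $x^*_{k+1}=x^*_k+\lambda(y^C-x_k^*)$. Put $\Theta=\max_i|a_i-1|$ and $\Xi=\max_i|x_i-x^*|$, and stop if either exceeds a small constant. By \eqref{eq:g},
\[
d_i=F(a_i)+O(\Xi),\qquad F(a)=-\kappa x^*+\phi(a)\big(1-\tfrac c2(1-c)x^*\big).
\]
The function $F$ is increasing and Lipschitz near one, and $F(1)=y^C-x^*$. So $F\ge f$ near one, for a constant $f>0$. With $\xi=d+\epsilon$,
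\[
a_i^+-a_i=G_i\,\xi_i\big((P\xi)_i-a_i\xi_i\big),\qquad G_i=\frac\lambda{V_i+\lambda\xi_i^2}.
\]
With probability tending to one, for every $k$ at least half of the first $k$ shocks satisfy $|\epsilon|\le f/4$. Indeed, the complement has probability at most $\sum_{k\ge1}2^k\Prob(|\epsilon|>f/4)^{k/2}$. On this event $G_i\le\bar G_k:=M\min\{1/k,\lambda/s^2\}$ in period $k$. The sum $\sum_k\bar G_k(|\epsilon_k|+|\epsilon_k|^2)$ has expectation $O(s\log(1/s))$.

For any small $\bar\Theta\ge\Theta$,
\[
(PF(a))_i-a_iF(a_i)\le F(1+\bar\Theta)-a_iF(a_i)\le M(1+\bar\Theta-a_i)-f\bar\Theta .
\]
Therefore
\[
a_i^+\le a_i+G_i\big[M(1+\bar\Theta-a_i)-f^2\bar\Theta+M(\Xi+|\epsilon|+|\epsilon|^2)\big],
\]
and there is a matching lower bound. Take $\bar\Theta=\max\{\Theta,M\Xi/f^2\}$. Once $M\bar G_k\le1$, these bounds give
\[
\Theta^+\le\bar\Theta+M\bar G_k(|\epsilon|+|\epsilon|^2).
\]
In the boundedly many earlier periods, $\Theta^+\le M(\Theta+\Xi+|\epsilon|+|\epsilon|^2)$. Hence $\Theta_k\le M(\delta'+\max_{j\le k}\Xi_j)+o(1)$ in probability, uniformly in $k$.

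Finally, $\Xi^+\le\Xi+M\lambda(\Theta+\Xi+|\epsilon|)$. Gronwall's inequality bounds $\Theta+\Xi$ by $M\delta'+o(1)$ on the whole interval, so for small $\delta'$ the stop does not occur. The intercept is $p^N(1-a_i)+p_\circ((Px)_i-a_ix_i)=O(\Theta+\Xi)$. Taking $\delta'$ small enough gives a cartel episode.
\end{proof}

\section{Proofs of the Results in Section \ref{sec:const}}

\subsection{Proof of Theorem \ref{thm:main}}
We first record two consequences of Appendix \ref{app:disc}. In case (c), read $\zeta_0$ for $\zeta$.

(i) Let $\mathcal K$ be a compact set of paths on which $\zeta>T$. By continuous dependence, the solutions are uniformly bounded on $[0,T]$. By tracking, there is $\theta>0$ such that the event $\{\operatorname{dist}(Z,\mathcal K)<\theta,\ \Delta_0t_E\le T\}$ is negligible.

(ii) Let $\zeta(h)<T-\varepsilon$, and take $\rho$ and $R$ from Lemma \ref{lem:launch}. By (E1), the solution has $u\ge2R$ and $|Y|\le\rho u/4$ at some time before $\zeta(h)$. Suppose that $Z$ lies in a small neighborhood of $h$. By tracking, outside a negligible event, the state becomes $(\rho/2)$-primed at a level in $[R\ell_0,R'\ell_0]$ before time $T-\varepsilon$, where $R'$ depends on $h$. From the first such period, $\Delta_0t_C\le T$ has conditional probability at least $1-\varepsilon$.

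\emph{Parts (b) and (c).} The process $Z$ converges weakly to $\sqrt{\eta_0}\,\BM$ or to $\BM$. Let $\zeta$ be the explosion time for this limit. Apply (i) to compact subsets of $\{\zeta>T\}$. Apply (ii) to finite covers of compact subsets of $\{\zeta<T-\varepsilon\}$, and let $\varepsilon\to0$. The portmanteau theorem gives
\[
\liminf\Prob(\Delta_0t_E>T)\ge\Prob(\zeta>T),\qquad\liminf\Prob(\Delta_0t_C\le T)\ge\Prob(\zeta<T).
\]
Since $t_E\le t_C$, both rescaled times converge in distribution to $\zeta$.

\emph{Part (a), fixed horizon.} For $J<K_T$, apply (i) to the compact set of paths of cost at most $J$. The moderate deviation upper bound gives $\limsup\eta\log\Prob(\lambda t_E\le T)\le-J$. By (ii) and the moderate deviation lower bound, $\liminf\eta\log\Prob(\lambda t_C\le T)$ is at least minus the cost of any $h$ with $\zeta(h)<T$. Lemma \ref{lem:K} shows that the two bounds match.

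\emph{Part (a), all horizons.} We decompose the path at its returns to equilibrium, as in \citet{FW}. Choose $J<J'<J''<K$, and let $\mathcal R$ be the set in Lemma \ref{lem:reach} for $J''$. By (E4), there is $\rho\in(0,1)$ such that every path of cost at most $J'$ that starts within $2\rho$ of the origin stays in $\mathcal R$.

There is also a $T_0$ such that each of these paths is within $\rho$ of the origin at some time in $[1,T_0]$. To see this, let the uncontrolled flow bring $\mathcal R$ within $\rho/2$ of the origin at time $T_1\ge1$. By Gronwall's inequality, an interval of length $T_1$ on which the cost is small enough ends within $\rho$ of the origin. Among sufficiently many consecutive intervals, one has such a small cost.

Take $\varrho$ large relative to $\mathcal R$. For integers $k\ge0$, call the window $[k,k+T_0+1]$ \emph{good} if the conclusion of Lemma \ref{lem:track} holds there and $Z(k+\cdot)-Z(k)$ is within $\theta$ of a path of cost at most $J'$. For small $\sigma$ and $\eta$, each window fails to be good with probability at most $e^{-J/\eta}$.

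Suppose that all windows with $k\le T$ are good. We have $u_1=u_2$ and $\hat m=\hat x$ exactly. In each unit of time, the difference $\hat x_1-\hat x_2$ contracts by the factor $e^{-(1+c/2)}$ up to an error $O(\theta)$, so it remains $O(\theta)$. Thus $u_1$ and $Y=(\hat x_1+\hat x_2)/2$ satisfy \eqref{eq:lim} on each window with error $O(\theta)$. Let $\theta$ be small. From any time at which this pair is within $2\rho$ of the origin, it follows a path of cost at most $J'$ to within $\rho$. It therefore stays near $\mathcal R$, and returns within $2\rho$ of the origin after a time in $[1,T_0]$. By induction, the process is not stopped and does not escape by time $T$. A union bound over the windows proves \eqref{eq:unif}. \qed

\subsection{Proof of Corollary \ref{cor:rate}}
Part (a) holds along every sequence with $\sigma,\eta\to0$, and $\lambda=\eta s^4$. Hence, for fixed $T$, $\varepsilon>0$ and $J<K$, all small $\sigma$ satisfy
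\[
Js^4\le\bar S(\sigma)\le(K_T+\varepsilon)s^4 .
\]
The lower bound uses \eqref{eq:unif}. Both bounds hold for each variant of $\bar S$. Let $J\uparrow K$, $T\to\infty$ and $\varepsilon\to0$, and substitute $p_\circ=AC/(2B(2B-C))$. \qed

\subsection{Proof of Theorem \ref{thm:n}}
\emph{The upper bound.} Use the norm $\|u\|^2=\frac1n\sum_iu_i^2$. If $(h_{ij})$ has cost at most $n^2/40000$, Jensen's inequality gives $\int\|\dot h\|^2\le1/5000$. Let $U$ be the running supremum of $\|u\|$ in \eqref{eq:sys}. For any weights, $\|\hat x\|,\|\hat m\|\le2U$, and so $\|\hat d\|,\|\hat r\|\le4U$. Also $|(P\hat d)_i|\le\sqrt2\,\|\hat d\|$ for every $i$. Variation of constants gives
\[
U\le23U^2+\tfrac1{100}.
\]
This inequality fails at $U=1/50$, so by continuity $U<1/50$ at all times. Tracking and the moderate deviation upper bound give the claim.

\emph{The lower bound.} In this paragraph, constants do not depend on $n$. Take $h_{ij}(\tau)=\min\{R_0^3\tau,R_0\}$ for all pairs, with $R_0$ large. The cost is at most $n^2R_0^4/4$. Let $\Gamma=\max\{|\hat x|,|\hat m|\}$. At time $R_0^{-2}$, for any weights, the solution of \eqref{eq:sys} has $u_i=R_0+O(1)$ and $\Gamma\le1$. Afterward, as long as $u_{\max}\le\Lambda u_{\min}$ and $\Gamma\le\pil u_{\min}/10$,
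\[
\dot u_{\min}\ge\tfrac12\pil u_{\min}^2,\qquad\dot\Gamma\le Mu_{\min},\qquad
\frac d{d\tau}\log\frac{u_{\max}}{u_{\min}}\le\frac{u_{\min}-\pil u_{\max}}{n-1}+M\Gamma .
\]
The first two inequalities give $\Gamma\le1+M\log(2u_{\min}/R_0)$ and $\int\Gamma\,d\tau=O(1/R_0)$. The third then gives $u_{\max}/u_{\min}\le e^{O(1/R_0)}/\pil\le3\Lambda/4$. So, for $R_0=R_0(c,\pil,T)$ large, both conditions persist. The solution explodes before time $T/2$, with $\Gamma/u_{\min}\to0$.

Now fix $n$, and take $\rho$ and $R$ from Lemma \ref{lem:launch} with $\varepsilon=\min\{1/2,T/4\}$. Follow the solution until $u_{\min}$ reaches a fixed level that exceeds $2R$ and at which $\Gamma\le\rho u_{\min}/4$. Up to then it is bounded uniformly in the weights. By tracking and the moderate deviation lower bound, the process becomes primed as the lemma requires, before time $T/2$, with probability at least $\exp(-(n^2R_0^4/4+o(1))/\eta)$. Lemma \ref{lem:launch} completes the proof, with $\bar K=R_0^4/4$. \qed

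\section{Proofs of the Results in Section \ref{sec:dec}}

With gain $1/t$, the increments of $tx_t$ and $tm_t$ are $y_t$ and $y_t^1$. The increments of $tV_t$ and $tW_t$ are
\begin{equation}\label{eq:sums}
\tfrac{t-1}t\,(r_{t-1}+\epsilon_t)\circ(r_{t-1}+\epsilon_t)\qquad\text{and}\qquad\tfrac{t-1}t\,(r_{t-1}+\epsilon_t)\circ P(d_{t-1}+\epsilon_t).
\end{equation}
A slow schedule satisfies $s_t^2\ge t^{-\gamma}/M$, $s_t\le Ms_{2t}$, $\sum_{k\le t}s_k^2\asymp ts_t^2$ and $\sum_{k\le t}s_k^4\asymp ts_t^4$.

\subsection{Proof of Theorem \ref{thm:profit}}
(a) Choose $\gamma<\theta<\theta'<1/2$, and put $M_0=6/(1-c)$. Using the maximum norm, stop in the first period in which $|a_t|>t^{-\theta}$ or $\max\{|x_t|,|m_t|\}>M_0t^{-\theta}$. For large $t_0$, before the stop we have $|b_t|,|b_t^1|\le(cM_0/2+2)t^{-\theta}$ and $|d_t|,|r_t|\le Mt^{-\theta}$.

The stopped martingale parts of $tV_t$ and $tW_t$ have variance at most $Mts_t^4$. Those of $tx_t$, $tm_t$ and $t\Pibar^1_t$ have variance at most $Mt$. Apply Doob's inequality on dyadic blocks. With probability $1-O(t_0^{2\theta'-1})$, these martingales are bounded for all $t\ge t_0$ by $t^{1-\theta'}s_t^2$ and $t^{1-\theta'}$, respectively. On this event, up to and including the stop,
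\[
tV_{i,t}\ge ts_t^2/3,\qquad|tW_t|\le Mt^{1-2\theta}+t^{1-\theta'}s_t^2 .
\]
Consequently
\[
|a_t|\le M(t^{\gamma-2\theta}+t^{-\theta'})<t^{-\theta},\qquad|x_t|,|m_t|\le(cM_0+5)t^{-\theta}<M_0t^{-\theta}.
\]
So the stop never occurs, which proves the claim about beliefs.

By \eqref{eq:profit}, the conditional expected profit of $\cM^1$ in period $k$ is at most $\Pi^N+Mk^{-\theta}-Bp_\circ^2s_k^2$. For $t\ge2t_0$ it follows that
\[
\Pibar^1_{i,t}-\Pi^N\le Mt^{-\theta}-\tfrac12Bp_\circ^2s_t^2<0 .
\]

(b) Put $\lambda=1/t_0$ and $s=s_{t_0}$. Since $1/2<\gamma<2$, these parameters fall under case (c) of Theorem \ref{thm:main}. In the proof of that case, everything before Step 3 of Lemma \ref{lem:launch} takes $O(1/\Delta_0)=o(t_0)$ periods. During those periods, $\lambda_t/\lambda$ and $s_t/s$ tend to one uniformly. This adds to Lemma \ref{lem:track} only drift errors of size $o(1)$ and martingales of variance $o(1)$, and it changes the estimates in Steps 1 and 2 by factors $1+o(1)$. In Step 3, define $x^*$ with the gains $\lambda_t$. That step needs only that the two ratios stay between positive constants, which is true for $O(t_0)$ periods.

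Hence, for each $\delta>0$, with probability tending to one a cartel episode starts before period $(1+\delta)t_0$ and lasts beyond period $Ht_0$. The same proof shows that target prices are bounded until it starts. The shocks contribute $o(1)$ in probability to the average profit. Averaging \eqref{eq:profit} and letting $\delta\to0$ gives the result. \qed

\subsection{Proof of Theorem \ref{thm:weights}}
Here $|\cdot|$ is the Euclidean norm, all statements hold almost surely on $E$, and constants may be random. Let
\[
Q_t=1+\sum_{k<t}\big(|g_k|^2+|d_k|^2+|x_k|^2\big),\qquad D_t=\frac t{Bp_\circ^2}\sum_i\big(\Pibar^1_{i,t}-\Pibar^0_{i,t}\big).
\]
Call a term \emph{small} if it is $o(Q_t)+O(1)$. By the martingale strong law, any sum of shocks with predictable coefficients of size $O(|g|+|d|+|x|)$ is small.

By \eqref{eq:profit} and $2b^0=cPx$, the increment of $D$ is $g\cdot(cP(d+\epsilon)-g-2\epsilon)$. Put $L=I-\frac c2P$ and $f=\pi\circ g=d+Lx$. On $E$ we have $g-f=o(|g|)$. So, up to small terms, $D_t$ is the sum of
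\[
cf\cdot Pd-|f|^2=-d\cdot(I-cP)d-\big(|Lx|^2+2Lx\cdot Ld\big).
\]
The increment of $t|Lx_t|^2$ is
\begin{equation}\label{eq:energy}
|Lx|^2+2Lx\cdot L(d+\epsilon)+|L(d+\epsilon)|^2/t .
\end{equation}
Since $P$ is symmetric with norm one, we obtain
\[
D_t\le-(1-c)\sum_{k<t}|d_k|^2-t|Lx_t|^2+M\sum_{k\le t}\frac{|\epsilon_k|^2}k+\text{small}.
\]
Summing \eqref{eq:energy} and using $2|Lx\cdot Ld|\le\frac12|Lx|^2+2|Ld|^2$ also gives
\[
\sum_{k<t}|x_k|^2\le M\Big(t|Lx_t|^2+\sum_{k<t}|d_k|^2\Big)+\text{small}.
\]
Eventually $|g|\le2|f|\le M(|d|+|x|)$. Combining these inequalities yields
\[
D_t\le-Q_t/M+M\sum_{k\le t}\frac{|\epsilon_k|^2}k+M .
\]
By \eqref{eq:rule}, $t\pi_{i,t}$ equals a constant plus the number of periods in which $\cM^1$ has had the higher score at firm $i$. On $E$, the periods with $D_t>0$ therefore have density one, and every interval $[t,2t]$ with $t$ large contains one. Since $Q$ is nondecreasing,
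\begin{equation}\label{eq:Q}
Q_t\le M+M\sum_{k\le2t}\frac{|\epsilon_k|^2}k .
\end{equation}

In case (b) the series converges almost surely. So $Q$ is bounded, and $b=x+d$ is square summable.

In case (a), \eqref{eq:Q} gives $Q_t=o(\log t)$. The vectors $x$ and $m$ are running means of $b+\epsilon$ and $b^1+\epsilon$, so both tend to zero. Hardy's inequality and the law of the iterated logarithm give $\sum_{k\le t}|m_k|^2=O(\log^2t)$, and hence $\sum_{k\le t}|r_k|^2=O(\log^2t)$. Fix a firm $i$, and let
\[
N_t=\sum_{t_0<k\le t}\tfrac{k-1}k\,\epsilon_{i,k}(P\epsilon_k)_i .
\]
By \eqref{eq:sums} and the strong law,
\[
tV_{i,t}\asymp ts_t^2,\qquad tW_{i,t}=N_t+O(\log^2t),\qquad N_t=o(ts_t^2).
\]
Thus $a_i\to0$ and $g_i=a_i(1+o(1))$. Since $\sum_k\log^4k/(ks_k^2)^2<\infty$, we conclude that on $E$
\begin{equation}\label{eq:contra}
\sum_{k\le t}\frac{N_k^2}{(ks_k^2)^2}=o(\log t).
\end{equation}
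However, the terms with $2^j\le k<2^{j+1}$ sum to at least
\[
X_j=\frac1{2\,(2^{j+1}s^2_{2^j})^2}\sum_{2^j\le k<3\cdot2^{j-1}}\big(N_{k+2^{j-1}}-N_k\big)^2 .
\]
The $X_j$ are independent. For large $j$ their means are bounded away from zero, and their second moments are bounded. By the strong law, $\liminf_J J^{-1}\sum_{j\le J}X_j>0$ almost surely. So \eqref{eq:contra} has probability zero, and $\Prob(E)=0$. \qed

\end{document}
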